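\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\begin{document}

\title[Maxwell-Chern-Simons-Higgs in the charge class]{\bf Global solutions of the Maxwell-Chern-Simons-Higgs system at the optimal Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maxwell-Chern-Simons-Higgs system in Lorenz gauge is shown to be globally well-posed for large data in $H^s\times H^{s-1}$ down to and including $s=\frac12$, and ill-posed for every $s<\frac12$. Local well-posedness was known for $s>\frac12$ (H. Pecher) and global well-posedness for $s\ge1$ (J. Yuan).
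\end{abstract}
\maketitle

\section{Introduction and main results}
\noindent Lee, Lee and Min \cite{LLM} introduced the field theory on $\R^{1+2}$, with metric $\mathrm{diag}(1,-1,-1)$, defined by
\begin{align*}
\mathcal L=&-\tfrac14F^{\alpha\beta}F_{\alpha\beta}+\tfrac\kappa4\epsilon^{\alpha\beta\gamma}F_{\alpha\beta}A_\gamma+D_\alpha\phi\overline{D^\alpha\phi}+\tfrac12\partial_\alpha N\partial^\alpha N\\
&-\tfrac12(e|\phi|^2+\kappa N-ev^2)^2-e^2N^2|\phi|^2 .
\end{align*}
The fields $A_\alpha$ and $N$ are real, $\phi$ is complex, $D_\alpha=\partial_\alpha-ieA_\alpha$, $F_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha$ and $\kappa>0$. Multiplying the fields and $v$ by $e$, we normalize $e=1$. As in \cite{P1} we impose the nontopological boundary condition and subtract the limit $N_*=v^2/\kappa$ from $N$. The potential energy density becomes
$$U=\tfrac12(|\phi|^2+\kappa N)^2+(N+N_*)^2|\phi|^2 .$$
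Put $A=(A_1,A_2)$, $D=(D_1,D_2)$, $w^\perp=(-w_2,w_1)$, $\Box=\partial_t^2-\Delta$ and
\begin{gather*}
E=\partial_tA-\nabla A_0,\qquad B=\curl A,\qquad \pi=D_0\phi,\\
\rho=2\operatorname{Im}(\bar\phi\pi),\qquad J=2\operatorname{Im}(\bar\phi D\phi).
\end{gather*}
In this notation the field equations read
\begin{align}
\dv E+\kappa B&=\rho,\label{gauss}\\
\partial_tE&=\nabla^\perp B+\kappa E^\perp+J,\label{amp}\\
D_0\pi&=D\cdot D\phi-U_{\bar\phi},\label{kg}\\
\Box N&=-U_N .\label{neq}
\end{align}
Smooth solutions conserve the energy
\begin{equation}\label{energy}
\int\tfrac12(|E|^2+B^2)+|\pi|^2+|D\phi|^2+\tfrac12|\nabla_{t,x}N|^2+U\,dx .
\end{equation}
The gauge transformations $A_\alpha\to A_\alpha+\partial_\alpha\chi$, $\phi\to e^{i\chi}\phi$ map solutions to solutions. We state our results in the Lorenz gauge $\partial_tA_0=\dv A$.

Global solutions for data in $H^2\times H^1$ are due to Chae and Chae \cite{CC}. Yuan \cite{Y} obtained local solutions in $H^s\times H^{s-1}$ for $s>\frac34$ and global ones for $s\ge1$. Pecher \cite{P1} proved local well-posedness for $\phi(0)\in H^s$, $A_\alpha(0)\in H^{2s-\frac34-}$, $N(0)\in H^{\frac12}$ with $s>\frac12$. He pointed out the remaining gap to the scaling exponent $s=0$, and later narrowed it in Fourier-Lebesgue spaces \cite{P2}. The local results for the Maxwell-Klein-Gordon system in two dimensions \cite{CP,P3} also require $s>\frac12$.

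We show that the true threshold is $s=\frac12$, that it is attained, and that the solutions are global down to this threshold. This is the regularity at which the charge $\int\rho\,dx$ is defined. For the Maxwell-Dirac system the analogous statements were proved by D'Ancona and Selberg \cite{DS} and by Selberg and Tesfahun \cite{ST2}. There the conserved charge is the square of a norm. Here it has no sign and gives no a priori bound.

Let $\mathcal D^{s,r}$ be the set of data $(A_0,A,E,\phi,\pi,N,\partial_tN)$ which satisfy (\ref{gauss}) and
$$(\phi,\pi)\in H^s\times H^{s-1},\quad (N,\partial_tN)\in H^r\times H^{r-1},\quad E,B\in H^{r-1},\quad A_0,A\in H^{\frac15},$$
with the metric given by these norms. They determine $\partial_tA_\alpha$ through the Lorenz condition and the definition of $E$. For the exponents considered below, all data which satisfy the constraints and have $(A_\alpha,\partial_tA_\alpha),(N,\partial_tN)\in H^r\times H^{r-1}$ and $(\phi,\partial_t\phi)\in H^s\times H^{s-1}$ belong to $\mathcal D^{s,r}$. As in \cite{ST1}, it is the curvature rather than the Lorenz potential whose full regularity is propagated.

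\begin{theorem}\label{T1}
Let $\frac12\le s\le1$ and $s-\frac14<r\le s$. For every bounded subset of $\mathcal D^{s,r}$ there is $T>0$ such that, for data in this set, (\ref{gauss})--(\ref{neq}) has a solution in $C^0([-T,T],\mathcal D^{s,r})$ which satisfies the Lorenz condition. The solution is a Lipschitz function of the data. It is unique in a class of $X^{s,b}$-type, described at the end of section 2.
\end{theorem}

\begin{theorem}\label{T2}
Let $\frac12\le s\le1$. For all data in $\mathcal D^{s,s}$ this solution exists globally. For every $T<\infty$ the solution map $\mathcal D^{s,s}\to C^0([-T,T],\mathcal D^{s,s})$ is locally Lipschitz.
\end{theorem}

\begin{theorem}\label{T3}
There are $t_*>0$ and a sequence of smooth solutions with the following properties. The data $\phi(0)\in C_0^\infty$ tend to $0$ in $H^s$ for every $s<\frac12$, all other data vanish, and $(E,B)(t_*)$ does not tend to $0$ in the sense of distributions.
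\end{theorem}

\noindent{\bf Remarks:} 1. By Theorem \ref{T3} the solution map is discontinuous at the origin for $s<\frac12$, in every gauge and whatever regularity is assumed for $A_\alpha$ and $N$.\\
2. Theorem \ref{T1} lowers the minimal exponents of \cite{P1} for $(\phi,A,N)$ from $(\frac12+,\frac14+,\frac12)$ to $(\frac12,\frac14+,\frac14+)$. We do not decide whether the solutions with $r<\frac12$ are global, nor whether $r>\frac14$ is necessary.\\
3. The proofs also apply to the Maxwell-Klein-Gordon system, where $\kappa=0$, $N$ is absent and $U=m^2|\phi|^2$.

\smallskip
The local theory uses the null forms of Klainerman and Machedon \cite{KM}. At $s=\frac12$ they leave a logarithmic divergence. We remove it by a cancellation between the elliptic and the hyperbolic part of the potential, of the kind found by Machedon and Sterbenz \cite{MS} in three dimensions.

The global theory is a version of the $I$-method \cite{CKSTT}, which was applied to gauge theories in three dimensions by Keel, Roy and Tao \cite{KRT} and by Gavrus \cite{G}. After rescaling, we truncate the energy at frequency $K$ and have to control it for a time of order $K$. The null form estimate bounds its increment by $K^{-3/4}$ per unit time. The missing factor $K^{-1/4}$ comes from the dispersion of the magnetic potential over long intervals, in the spirit of Roy \cite{R} and Dodson \cite{D}. A last logarithm is absorbed by increasing $K$ in the course of time. A time-dependent truncation was used by Tolomeo \cite{To}, and a divergent series of logarithmically short steps in \cite{DS}.

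\smallskip
We use the following notation. Frequencies $\lambda,\mu,\nu,K$ are dyadic. Fix a smooth even cutoff $\eta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le\lambda}=\eta(|\nabla|/\lambda)$, and $f_\lambda=P_\lambda f=(P_{\le\lambda}-P_{\le\lambda/2})f$ for $\lambda\ge2$. Put $f_1=f^\lo=P_{\le1}f$ and $f^\hi=f-f^\lo$. The projection onto divergence-free fields is $\PP$, and $Q_{\le d}$ is the Fourier restriction to $||\tau|-|\xi||\le d$. Let
$$\|u\|_{X^{s,b}_\pm}=\|\langle\xi\rangle^s\langle\tau\mp|\xi|\rangle^b\widehat u\|_{L^2},\qquad
\|u\|_{S_\lambda}=\|u\|_{L^\infty_tL^2_x}+\lambda^{-\frac34}\|u\|_{L^4_tL^\infty_x}.$$
We call $\langle\tau\mp|\xi|\rangle$ the modulation. We fix $\delta=\frac1{400}$, $b=\frac12+\varepsilon$ and $b'=\frac12-2\varepsilon$ with $\varepsilon>0$ sufficiently small. From now on $a+$ means $a+O(\varepsilon)$.

Standard facts on these spaces can be found in \cite{T}. In particular, on an interval of length $T\lesssim1$ the Duhamel operator maps $X_\pm^{s,\sigma-1}$ to $X_\pm^{s,\sigma}$ for $\frac12<\sigma<1$, and $X_\pm^{s,-b'}$ to $X_\pm^{s,b}$ with norm $O(T^\varepsilon)$. Sharp time cutoffs are bounded on $X_\pm^{s,b'}$.

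Our basic tool is the localized Strichartz estimate of Klainerman and Tataru \cite{KT}. For $\nu\le\mu$ let $(P_c)$ be a smooth partition of frequency space into squares of side $\nu$, and put
$$\|f\|_{Y_{\mu,\nu}}=\mu^{-\frac14}\nu^{-\frac12}\Big(\sum_c\|P_cf\|_{L^\infty}^2\Big)^{\frac12}.$$
If $f$ and $V$ have spatial frequency $|\xi|\sim\mu$ and $d\ge1$, then
\begin{equation}\label{str}
\|e^{\pm it|\nabla|}f\|_{L^4_tY_{\mu,\nu}}\lesssim\|f\|_{L^2},\qquad
\|Q_{\le d}V\|_{L^2_tY_{\mu,\nu}}\lesssim d^{\frac14}\|V\|_{L^2_{tx}} .
\end{equation}
Both follow by $TT^*$ from the bound $\nu\mu^{1/2}|t|^{-1/2}$ for the kernel of $e^{\pm it|\nabla|}$ localized to one square. For the second estimate this kernel is multiplied by $d\check\eta(dt)$, so that its $L^1_tL^\infty_x$ norm is $O(\nu\mu^{1/2}d^{1/2})$. Together with the transfer principle and Sobolev's inequality we get
\begin{equation}\label{emb}
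\|u_\lambda\|_{S_\lambda}\lesssim\|u_\lambda\|_{X^{0,b}_\pm},\qquad
\|u_\lambda\|_{L^4L^2}+\lambda^{-\frac34-2\varepsilon}\|u_\lambda\|_{L^4L^\infty}\lesssim\|u_\lambda\|_{X^{0,b'}_\pm}.
\end{equation}
We also need the Christ-Kiselev lemma \cite{CK}: if a matrix with entries in a Banach space $Z$ maps $\ell^p$ to $\ell^q(Z)$ and $p<q$, then so does its lower triangular part, and the norm grows at most by a factor $C(p,q)$.

\section{Proof of Theorem \ref{T1}}
Let $\Pi$ be the sharp Fourier projection onto $|\xi|\le1$. We work in the auxiliary gauge
\begin{equation}\label{G}
\Pi A_0=0,\qquad(1-\Pi)\dv A=0,
\end{equation}
in which $A_0=-\Delta^{-1}(1-\Pi)\dv E$. We return to the Lorenz gauge at the end. By (S) we denote the system consisting of (\ref{amp})--(\ref{neq}), (\ref{G}) and the $(1-\Pi)$-part of (\ref{gauss}). Omitting the $\Pi$-part of (\ref{gauss}) makes it easy to regularize the data. It does no harm, because $\dv E+\kappa B-\rho$ is constant in time.

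We write $u=(A,E,\phi,\pi,N,\partial_tN)$, and include $A_0^\lo$ in $u^\lo$. Let $\HH^{s,r}$ be the set of data in $H^r\times H^{r-1}\times H^s\times H^{s-1}\times H^r\times H^{r-1}$ which satisfy the constraints of (S). Smooth means $H^\infty$ in $x$.

For $\lambda\ge2$ put $\phi_{\pm,\lambda}=\frac12(\phi_\lambda\mp i|\nabla|^{-1}\pi_\lambda)$, and let $\phi_\pm=\sum_{\lambda\ge2}\phi_{\pm,\lambda}$. For $\lambda\ge2$ the system gives
\begin{gather}
-\Delta A_{0,\lambda}=\rho_\lambda-\kappa B_\lambda,\qquad
\Box A_\lambda=\PP J_\lambda-\kappa\nabla^\perp A_{0,\lambda},\label{Aeq}\\
(\partial_t\mp i|\nabla|)\phi_{\pm,\lambda}=\tfrac12P_\lambda\big[iA_0\phi\pm|\nabla|^{-1}(A_0\pi-2A\cdot\nabla\phi-i\mathcal C(u))\big],\label{phieq}
\end{gather}
where $\mathcal C(u)=-i(\dv A)\phi-|A|^2\phi-U_{\bar\phi}$. Note that $\dv A=\dv A^\lo$.

A \emph{half-wave} is a function $v=\sum_{\lambda\ge2}v_\lambda$ together with a sign, which is the sign used in its $X^{s,b}$ norms. For half-waves $v,w$ with signs $\pm_1,\pm_2$ we define the current $j(v,w)=(\rho(v,w),J(v,w))$ by
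$$\rho(v,w)=\pm_1\bar w|\nabla|v\pm_2v|\nabla|\bar w,\qquad J(v,w)=-i(\bar w\nabla v-v\nabla\bar w).$$
Then $\overline{j(v,w)}=j(w,v)$. The part of $(\rho,J)$ which is quadratic in $(\phi^\hi,\pi^\hi)$ and does not contain $A$ is
$$(\rho^\circ,J^\circ)=\sum_{\pm_1,\pm_2}j(\phi_{\pm_1},\phi_{\pm_2}).$$
We call a function $G$ of spatial frequency $|\xi|\sim\mu$ a \emph{source of strength $q$} if
$$\|G\|_{L^\infty L^2}+\|G\|_{L^2_{tx}}\lesssim q,\qquad\|Q_{\le d}G\|_{L^2_{tx}}\lesssim q\,(d/\mu)^{\frac34}\quad(d\ge1).$$

\begin{lemma}\label{null}
Let $v,w$ be half-waves of frequencies $\lambda_1,\lambda_2$, and let $\mu\ge2$. Denote by $\nu$ and $\lambda$ the minimum and the maximum of $\mu,\lambda_1,\lambda_2$, and put
$$q=\nu\lambda\|v\|_{X^{0,b}}\|w\|_{X^{0,b}} .$$
If $V=Q_{\le d}V$ has spatial frequency $|\xi|\sim\mu$, where $d\ge1$, then
\begin{equation}\label{nf}
\Big|\iint V\cdot\overline{\PP J(v,w)}\,dx\,dt\Big|\lesssim\mu^{-\frac34}d^{\frac12}q\,\|V\|_{L^2Y_{\mu,\nu}} .
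\end{equation}
Moreover $\|P_\mu j(v,w)\|_{L^\infty L^2}\lesssim q$, and the part of $\PP J(v,w)$ with $|\xi|\sim\mu$ is a source of strength $q$. In (\ref{nf}) one may replace $b$ by $b'$ at the cost of a factor $\nu^{5\varepsilon}$.
\end{lemma}
\begin{proof}
The integral is a constant multiple of
$$\iint(\Delta^{-1}\curl V)\,(\partial_1\bar v\,\partial_2w-\partial_2\bar v\,\partial_1w),$$
and $\Delta^{-1}\curl$ acts on $V$ by a kernel of $L^1$ norm $O(\mu^{-1})$. Restrict $v,w$ to dyadic modulations $d_1,d_2$ and put $d_*=\min(\max(d,d_1,d_2),\nu)$.

Let $\xi_1,\xi_2$ and $\xi=\xi_1-\xi_2$ be interacting frequencies. By Heron's formula, $4|\xi_1\wedge\xi_2|^2$ is the product of the four numbers $\big||\xi|\pm|\xi_1|\pm|\xi_2|\big|$. All of them are $O(\lambda)$, two are $O(\nu)$, and the smallest is $O(d_*)$. Hence the lines through $\xi_1$ and $\xi_2$ make an angle $O(\theta)$, where
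$$\lambda_1\lambda_2\theta=\lambda(\nu d_*)^{\frac12}.$$
Split $v,w$ into pieces $v^\omega,w^{\omega'}$ supported in double sectors of aperture $\theta$. Only pairs with $|\omega-\omega'|\lesssim\theta$ contribute. Writing the null form in the frame $\omega,\omega^\perp$, we bound its $L^2_tL^1_x$ norm for such a pair by
$$\lambda_1\lambda_2\theta\,\min(d_1,d_2)^{\frac12}\|v^\omega\|_{L^2}\|w^{\omega'}\|_{L^2}.$$
If $\nu=\mu$, then $V$ consists of $O(1)$ pieces $P_cV$. If, say, $\nu=\lambda_2$, then $P_cV$ interacts only with the part of $v$ in a fixed dilate of $c$. In both cases Cauchy-Schwarz in $\omega$ and $c$ gives the bound
$$\mu^{-\frac34}q\,\|V\|_{L^2Y_{\mu,\nu}}\;d_*^{\frac12}\min(d_1,d_2)^{\frac12}(d_1d_2)^{-b}.$$
Since $d_*\le d\min(\max(d_1,d_2),\nu)$, summation over $d_1,d_2$ proves (\ref{nf}) and its variant. The other claims follow from Bernstein's inequality, (\ref{str}) and duality.
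\end{proof}

Put $d_\mu=\mu^{49/50}$ and
$$k_\mu(\tau,\xi)=\sum_\pm\frac{1-\eta((\tau\mp|\xi|)/d_\mu)}{2|\xi|(|\xi|\mp\tau)} .$$
For $|\xi|\sim\mu$ this symbol is $O((\mu d_\mu)^{-1})$. It equals $(|\xi|^2-\tau^2)^{-1}$ when $||\tau|-|\xi||\ge2d_\mu$. We use the same letter for the Fourier multiplier.

\begin{lemma}\label{duh}
Let $G$ be a source of strength $q$ at frequency $\mu$. Then $\|G\|_{X_\pm^{0,-\sigma}}\lesssim q\mu^{-\sigma}$ for $0<\sigma<\frac34$. For $|t-t_0|\lesssim1$ we have
\begin{equation}\label{duh1}
\Big\|\int_{t_0}^te^{\pm i(t-t')|\nabla|}G(t')\,dt'\Big\|_{S_\mu}\lesssim q\mu^{-\frac12-\delta},
\end{equation}
and the solution of $\Box a=G$ with zero data at $t_0$ satisfies
\begin{equation}\label{duh2}
\|a-k_\mu G\|_{X_+^{0,3/4}+X_-^{0,3/4}}\lesssim q\mu^{-\frac54-\delta}.
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows by summing over dyadic modulations. Define
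$$\widehat Z_\pm=\frac{1-\eta((\tau\mp|\xi|)/d_\mu)}{i(\tau\mp|\xi|)}\,\widehat G .$$
The inverse Fourier transform of $(1-\eta(\tau))/\tau$ is integrable, so $\|Z_\pm\|_{L^\infty L^2}\lesssim q/d_\mu$. By Bernstein's inequality, $\|Z_\pm\|_{S_\mu}\lesssim q\mu^{1/4}/d_\mu$.

The integral in (\ref{duh1}) equals $Z_\pm+W_\pm$, where $W_\pm$ solves the half-wave equation with data $-Z_\pm(t_0)$, forced by the part of $G$ of modulation $\lesssim d_\mu$. Thus
$$\|W_\pm\|_{X_\pm^{0,\sigma}}\lesssim q/d_\mu+q\mu^{-\frac34}d_\mu^{\sigma-\frac14}\qquad(\tfrac12<\sigma\le\tfrac34).$$
The choice $\sigma=b$ gives (\ref{duh1}). Since $a-k_\mu G=\sum_\pm\pm(2i|\nabla|)^{-1}W_\pm$, the choice $\sigma=\frac34$ gives (\ref{duh2}).
\end{proof}

The next lemma contains the cancellation needed at the endpoint.

\begin{lemma}\label{quad}
Let $(\rho,J)=j(v,w)$ and $(\rho',J')=j(v',w')$, where the four half-waves have norm at most $1$ in $X^{\frac12,b'}$. Then for $\mu\ge2$ and $d\ge1$
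\begin{equation}\label{cur}
\|(\rho,J)_\mu\|_{L^2}\lesssim\mu,\quad\|Q_{\le d}\rho_\mu\|_{L^2}\lesssim\mu^{\frac34+}d^{\frac14},\quad\|Q_{\le d}\PP J_\mu\|_{L^2}\lesssim\mu^{\frac14+}d^{\frac34},
\end{equation}
and
\begin{equation}\label{canc}
\iint_{|\xi|\sim\mu}\Big||\xi|^{-2}\widehat\rho\,\overline{\widehat{\rho'}}-k_\mu\,\widehat{\PP J}\cdot\overline{\widehat{\PP J'}}\Big|\,d\tau\,d\xi\lesssim\mu^{-\delta}.
\end{equation}
\end{lemma}
\begin{proof}
By (\ref{emb}),
\begin{equation}\label{two}
\sum_{\lambda_1,\lambda_2\le\lambda}\|j(v_{\lambda_1},w_{\lambda_2})\|_{L^2_{tx}}\lesssim\lambda^{\frac34+},\qquad
\sum_{\lambda_1\sim\lambda_2}\|j(v_{\lambda_1},w_{\lambda_2})\|_{L^2L^1}\lesssim1 .
\end{equation}
With Bernstein's inequality, (\ref{str}) and Lemma \ref{null} this gives (\ref{cur}). By (\ref{cur}), the region $||\tau|-|\xi||\le2d_\mu$ contributes $O(\mu^{0+}(d_\mu/\mu)^{1/2})=O(\mu^{-\delta})$ to (\ref{canc}). Let $\Omega$ be the remaining region. Its contribution is at most $C\mu^{-2+\frac1{50}}\|j\|_*\|j'\|_*$, where
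$$\|j\|_*=\|\widehat\rho\|_{L^2(|\xi|\sim\mu)}+\|\langle\tau/\mu\rangle^{-1}\widehat J\|_{L^2(|\xi|\sim\mu)} .$$

We claim that for $|\xi|\sim\mu$
\begin{equation}\label{struct}
j=\sum_\omega(1,\omega)\rho^\omega+\tilde\jmath,\qquad\|\tilde\jmath\|_*\lesssim\mu^{\frac{15}{16}+},\qquad\sum_\omega\sup_\xi\|\widehat{\rho^\omega}(\cdot,\xi)\|_{L^2_\tau}\lesssim1 .
\end{equation}
Here $\omega$ runs through a $\mu^{-1/4}$-net of the unit circle, and $|\tau-\omega\cdot\xi|\lesssim\mu^{3/4}$ on the support of $\widehat{\rho^\omega}$.

By (\ref{two}), input frequencies $\lesssim\mu^{5/4}$ can be put into $\tilde\jmath$. So let $\lambda_1\sim\lambda_2\gg\mu^{5/4}$. The symbols of $\rho$ and $J$ are $\pm_1|\xi_1|\pm_2|\xi_2|$ and $\xi_1+\xi_2$. We estimate as in the second part of (\ref{two}), after replacing $\widehat v,\widehat w$ by their absolute values.
\begin{itemize}
\item An input of modulation $\ge\mu^{3/4}$ gains $\mu^{-\frac3{16}+}$ in $L^4L^2$. Such terms go into $\tilde\jmath$, and we assume that both modulations are smaller.
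\item For opposite signs the symbol of $\rho$ is $O(\mu)$, and $|\tau|\sim\lambda_1$. We gain $\mu/\lambda_1\le\mu^{-1/4}$ in $\|\cdot\|_*$, so these terms go into $\tilde\jmath$ too.
\item For equal signs $\pm$, split $v$ into sectors where $\pm\xi_1/|\xi_1|=\omega+O(\mu^{-1/4})$. The same relation then holds for $\xi_2$. Hence $\tau=\omega\cdot\xi+O(\mu^{3/4})$, and the symbol of $J-\omega\rho$ is $O(\mu^{-1/4}\lambda_1)$.
\end{itemize}
Taking for $\rho^\omega$ the contribution of the sector $\omega$ in the last case, we obtain (\ref{struct}).

On $\Omega$ the terms containing $\tilde\jmath$ or $\tilde\jmath\,'$ contribute $O(\mu^{\frac1{50}-\frac1{16}+})$. In the other terms, $\widehat{\rho^\omega}\,\overline{\widehat{\rho'^{\omega'}}}$ is multiplied by
$$g=\frac1{|\xi|^2}\Big(1-\frac{(\omega\cdot n)(\omega'\cdot n)}z\Big),\qquad n=\frac{\xi^\perp}{|\xi|},\quad z=1-\frac{\tau^2}{|\xi|^2},\quad|z|\gtrsim\mu^{-\frac1{50}}.$$
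On the common support, $\omega\cdot\xi$ and $\omega'\cdot\xi$ both equal $\tau+O(\mu^{3/4})$. In particular $(\omega\cdot n)^2=z+O(\mu^{-1/4})$. If $|\omega-\omega'|\le\mu^{-1/8}$, it follows that $|g|\lesssim\mu^{-2+\frac1{50}-\frac18}$. Otherwise we use $|g|\lesssim\mu^{-2+\frac1{50}}$, and the condition $|(\omega-\omega')\cdot\xi|\lesssim\mu^{3/4}$ confines $\xi$ to a set of measure $O(\mu^{2-\frac18})$. In both cases $\int\sup_\tau|g|\,d\xi\lesssim\mu^{\frac1{50}-\frac18}$ over the common support. Cauchy-Schwarz in $\tau$ and (\ref{struct}) complete the proof.
\end{proof}

In section 3 the lowest frequencies will not be uniformly bounded in $L^2$. We therefore let $\mathcal B$ be the space of bounded functions with spectrum in $|\xi|\le\frac14$, and define on time intervals of length $O(1)$
$$\|f\|_{S^\sigma}^2=\|f^\lo\|^2_{L^\infty(L^2+\mathcal B)}+\sum_{\lambda\ge2}\lambda^{2\sigma}\|f_\lambda\|_{S_\lambda}^2 .$$
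Constants belong to $\mathcal B$. For $\mu\ge2$, $P_\mu$ annihilates every product of three elements of $\mathcal B$. Norms of $f^\hi$ are understood as square sums over the pieces $f_\lambda$, $\lambda\ge2$.

\begin{lemma}\label{cubic}
For $\frac14<r\le\frac12$,
\begin{align*}
\|(fgh)^\hi\|_{L^2H^{-1/2}}&\lesssim\|f\|_{S^r}\|g\|_{S^{1/2}}\|h\|_{S^{1/2}},\\
\|(fgh)^\hi\|_{X_\pm^{-1/2,-b'}}&\lesssim\|f\|_{S^r}\|g\|_{S^r}\|h\|_{S^{1/2}} .
\end{align*}
\end{lemma}
\begin{proof}
Take three pieces of frequencies $\lambda_1\ge\lambda_2\ge\lambda_3$, normalized in $S^0$. We may assume that the first lies in $L^\infty L^2$. Their product is $O((\lambda_2\lambda_3)^{3/4})$ in $L^2_{tx}$. If $\lambda_2\ge2$, it is also $O(\lambda_3^{3/4})$ in $L^4L^1$. By Bernstein's inequality and the dual of (\ref{emb}), its part of frequency $\mu$ is bounded by
$$\lambda_3^{\frac34}\min(\lambda_2^{\frac34},\mu)\ \text{ in }L^2_{tx},\qquad\lambda_3^{\frac34}\min(\lambda_2,\mu)^{\frac34+}\ \text{ in }X_\pm^{0,-b'}.$$
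Multiplying by $\mu^{-1/2}$ and summing over $\mu$ gives $\lambda_3^{3/4}\lambda_2^{3/8}$ and $\lambda_3^{3/4}\lambda_2^{\frac14+}$. The available weights are at least $\lambda_1^r(\lambda_2\lambda_3)^{1/2}$ and $(\lambda_1\lambda_2)^r\lambda_3^{1/2}$, respectively. The quotients are at most $\lambda_1^{\frac18-r}$ and $\lambda_1^{\frac12-2r+}$, which are summable.
\end{proof}

Fix $\frac14<r\le\frac12$. The solution norm is
\begin{align*}
\|u\|=\sum_\pm\|\phi_\pm\|_{X_\pm^{1/2,b}}&+\|(\phi,A_0)\|_{S^{1/2}}+\|\pi\|_{S^{-1/2}}\\
&+\|(A,N)\|_{S^r}+\|(E,\partial_tN)\|_{S^{r-1}} .
\end{align*}
Let $|u(t)|$ be the $\HH^{\frac12,r}$ norm of $u^\hi(t)$. A \emph{weight} is a nondecreasing sequence $m(\lambda)$ with $m(1)=1$ and $m(2\lambda)\le C_mm(\lambda)$. A subscript $m$ on a norm means that the piece of frequency $\lambda$ is multiplied by $m(\lambda)$.

\begin{prop}\label{loc}
Given $R$ and $C_m$, the following holds for smooth solutions of (S) on $[0,T]$, if $T\le T(R,C_m)$.

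(a) If $|u(0)|+\|u^\lo\|_{L^\infty(L^2+\mathcal B)}\le R$, then
$$\|u\|_m\lesssim|u(0)|_m+\|u^\lo\|_{L^\infty(L^2+\mathcal B)} .$$
This is uniform for bounded $\kappa,N_*$, and remains so if $\Pi$ is replaced by the projection onto a smaller disc.

(b) If $\|u(0)\|_{\HH^{1/2,r}}\le R$ and $m=\lambda^\sigma$ with $\sigma\ge0$, then
$$\|u\|_m+\|u^\lo\|_{L^\infty L^2}\lesssim\|u(0)\|_{\HH^{1/2+\sigma,r+\sigma}} .$$
The same bound holds for the difference of two solutions whose data have norm at most $R$ in $\HH^{\frac12+\sigma,r+\sigma}$.
\end{prop}
\begin{proof}
Let $\Theta=T^\varepsilon(1+\|u\|)^3\|u\|$. We first prove
\begin{align}
\sum_\pm\|\phi_\pm\|_{X_\pm^{1/2,b}}&\lesssim|u(0)|+\Theta,\label{e1}\\
\|(A,N)^\hi\|_{S^r}+\|\partial_t(A,N)^\hi\|_{S^{r-1}}&\lesssim|u(0)|+\sum_\pm\|\phi_\pm\|^2_{X_\pm^{1/2,b}}+\Theta,\label{e2}\\
\|A_0^\hi\|_{S^{1/2}}&\lesssim\|\phi\|_{S^{1/2}}\|\pi\|_{S^{-1/2}}+\|A\|_{S^r}.\label{e3}
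\end{align}
In doing so we suppress the norms of the factors.

Bernstein's inequality gives $\|\rho_\mu\|_{L^\infty L^2}\lesssim\mu$. Hence $\|A_{0,\mu}\|_{S_\mu}\lesssim\mu^{-3/4}$ by (\ref{Aeq}), which proves (\ref{e3}).

By Lemma \ref{null}, $\PP J^\circ_\mu$ is a source of strength $\mu$. By (\ref{duh1}) it contributes $O(\mu^{-\frac12-\delta})$ to $\|(A_\mu,\mu^{-1}\partial_tA_\mu)\|_{S_\mu}$. All other terms in $\Box A^\hi$ and $\Box N^\hi$ lie in $L^2H^{-1/2}$. For $A|\phi|^2$ and $U_N$ this is Lemma \ref{cubic}. For $\nabla^\perp A_0$ and for the quadratic terms with a factor $\phi^\lo$ it is immediate. This proves (\ref{e2}).

In (\ref{phieq}) the term $\mathcal C(u)$ is covered by Lemma \ref{cubic}. The quadratic terms with a factor from $u^\lo$ lie in $L^2H^{1/2}$. We test the remaining terms against $|\nabla|\psi$, where $\psi$ is a half-wave, normalized in $X_\pm^{\frac12,b'}$ and supported in $0\le t\le T$. Since $\dv A^\hi=0$, the result is
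$$\pm\frac i2\sum_{\mu\ge2}\iint(A_{0,\mu}\,\rho'-A_\mu\cdot\PP J')\,dx\,dt,\qquad(\rho',J')=j(\phi_+,\psi)+j(\phi_-,\psi).$$
By (\ref{Aeq}), (\ref{duh2}) and the bounds just used, we have on $[0,T]$
$$A_{0,\mu}=(-\Delta)^{-1}\rho^\circ_\mu+\tilde A_{0,\mu},\qquad A_\mu=k_\mu\PP J_\mu^\circ+\tilde A_\mu,$$
where
$$\|\tilde A_{0,\mu}\|_{L^2_{tx}}\lesssim\mu^{-1-r},\qquad\|\tilde A_\mu\|_{X_+^{0,3/4}+X_-^{0,3/4}}\lesssim\mu^{-r}+\mu^{-\frac14-\delta}.$$
By (\ref{cur}), $\|\rho'_\mu\|_{L^2}\lesssim\mu$ and $\|\PP J'_\mu\|_{X_\pm^{0,-3/4}}\lesssim\mu^{\frac14+}$. So the contributions of $\tilde A_{0,\mu}$ and $\tilde A_\mu$ are summable. The two main terms together contribute $O(\mu^{-\delta})$ by (\ref{canc}). This proves (\ref{e1}).

Each estimate above is a bound for a multilinear operator $\mathcal T$ whose output frequency is at most a constant times the largest input frequency. Therefore
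$$\|P_{\ge\lambda}\mathcal T(f_1,\dots,f_n)\|\lesssim\sum_i\|P_{\gtrsim\lambda}f_i\|\prod_{l\ne i}\|f_l\|$$
in the respective norms. All these norms are square sums over dyadic pieces, so
$$\|f\|_m^2\sim\|f\|^2+\sum_{\lambda\ge2}\big(m(\lambda)^2-m(\lambda/2)^2\big)\|P_{\ge\lambda}f\|^2 .$$
Hence (\ref{e1})--(\ref{e3}) also hold with the weight $m$ on the left and on one factor of each term on the right. The terms without $T^\varepsilon$ have triangular form. Thus (a) follows by continuity in $T$, first for $m=1$ and then for general $m$.

For (b) we also have to bound $u^\lo$. The equations express $\partial_tu^\lo$ through linear terms, products $H^{1/2}\cdot H^{-1/2}$, products $L^2\cdot L^2$ and their derivatives, and products $H^r\cdot H^r\cdot H^{1/2}\subset L^1$. Moreover $\|A_0^\lo\|_{L^2}\lesssim\|E^\lo\|_{L^2}$. Hence $\|u^\lo\|_{L^\infty L^2}\lesssim\|u^\lo(0)\|_{L^2}+\Theta$, and we conclude as before. Differences are estimated in the same way, by multilinearity.
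\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Smooth data for (S) have smooth local solutions. Indeed, in the gauge $A_0=0$ the equations (\ref{amp})--(\ref{neq}) form a semilinear symmetric hyperbolic system with polynomial nonlinearity for $(A,E,B,\phi,\pi,D\phi,N,\nabla_{t,x}N)$, cf.\ \cite{EM}. The transformation $\chi=-\Delta^{-1}(1-\Pi)\dv A$ then leads to (\ref{G}). We apply Proposition \ref{loc}(b), with $r-s+\frac12$ in place of $r$. It shows that these solutions persist for a time which depends only on the $\HH^{\frac12,r-s+\frac12}$ norm, and that they depend on their data in a Lipschitz way in $\HH^{s,r}$.

Smooth data are dense in $\HH^{s,r}$. To see this, mollify all components and then redefine the curl-free part of $(1-\Pi)E$ by (\ref{gauss}), noting that $H^s\cdot H^{s-1}\subset H^{s-2}$. Passing to the limit we solve (S) for all data in $\HH^{s,r}$. The full constraint (\ref{gauss}) holds if it holds initially. The difference estimate applies to any two solutions in $C^0\HH^{s,r}$ with $\|u\|<\infty$, so the solution is unique in this class. Negative times are treated in the same way.

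Now take data in $\mathcal D^{s,r}$, with potential $(a_0,a)$. Put $\chi_0=\Delta^{-1}(1-\Pi)\dv a\in H^{6/5}$. Multiplication by $e^{\pm i\chi_0}$ is bounded on $H^\sigma$ for $|\sigma|\le1$, with Lipschitz dependence on $\chi_0$ in bounded sets. So the transformation by $-\chi_0$ yields data in $\HH^{s,r}$. Let $u$ be the corresponding solution of (S). Its transform by $\chi$ has the prescribed data and satisfies the Lorenz condition exactly if
$$\partial_t\chi=A_0^L-A_0,\qquad\partial_tA_0^L=\Delta\chi+\dv A,\qquad(\chi,A_0^L)(0)=(\chi_0,a_0).$$
In this linear wave system $\dv A$ is smooth, and $A_0-(-\Delta)^{-1}(\rho^\circ)^\hi\in L^\infty H^{5/4}$. By (\ref{two}) and the dual Strichartz estimate, the Duhamel integral of $\Delta^{-1}\rho^\circ_\mu$ is $O(\mu^{-\frac54+})$ in $L^\infty L^2$. Hence $\chi\in C^0H^{6/5}\cap C^1H^{1/5}$, with Lipschitz dependence on the data, and the transformed solution lies in $C^0\mathcal D^{s,r}$.

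It solves the equations in the sense of distributions, with (\ref{kg}) written as
$$\Box\phi-2i\partial^\alpha(A_\alpha\phi)-A^\alpha A_\alpha\phi+U_{\bar\phi}=0 .$$
Indeed, the smooth approximations converge with $A_\alpha,N$ in $L^\infty_tL^{5/2}_x$ and with $\phi$ in $L^6_{tx}$, because $\|f^\hi\|_{L^6_{tx}}\lesssim\|f\|_{S^{1/2}}$.

The uniqueness class consists of the transforms of solutions $u\in C^0\HH^{s,r}$ of (S) with $\|u\|<\infty$ by functions $\chi\in C^0H^{6/5}\cap C^1H^{1/5}$ with $\Pi\chi(0)=0$. In this class the data determine $\chi(0)$, then $u$, and then $\chi$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
We take $r=\frac12$ in the norms of section 2. Let $u$ be a smooth solution of (S). For a given $\lambda$, a prime on a field denotes its image under $P_{\le\lambda}$, and $D'_\alpha=\partial_\alpha-iA'_\alpha$. Let $\E_\lambda(t)$ be the expression (\ref{energy}) formed with $E',B',\pi',D'\phi',\phi',N'$, plus the term $\|(A',\phi',N')\|_{L^2}^2$. Define
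$$a_K=\sum_{\lambda\ge K^2}\Big(\frac{K^2}\lambda\Big)^{\frac14}\frac{\E_\lambda}\lambda,\qquad e_K=\sum_{K'\ge K}a_{K'},\qquad h(K)=\frac1{\log K\,\log\log K}.$$
Then $e_K$ is a sum of the terms $\E_\lambda/\lambda$, $\lambda\ge K^2$, with coefficients between $\frac12$ and $4$. Moreover
\begin{equation}\label{tel}
e_{2K}=e_K-a_K,\qquad\sum_Kh(K)=\infty,\qquad h(K)\log K\to0 .
\end{equation}

\begin{prop}\label{ac}
There are $K_0$ and $C_0$, depending only on $\kappa$ and $N_*$, with the following property. Let $K\ge K_0$ and $0<\vartheta\le1$, and assume $e_K\le2$ and $a_K\le2h(K)$ on $[t_0,t_0+\vartheta]$. Then $\|u(t)\|_{\HH^{1/2,1/2}}\le C(K)$ on this interval, and
\begin{equation}\label{acl}
\sum_{\lambda\ge K^2}\lambda^{-1}|\E_\lambda(t_0+\vartheta)-\E_\lambda(t_0)|\le C_0\big(\vartheta+h(K)^2\big).
\end{equation}
\end{prop}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{T2}]
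Since $H^{1/2}\subset L^4$, we have
$$e_K(0)\lesssim\sum_\nu\min(1,\nu K^{-2})\|u_\nu(0)\|^2_{\HH^{1/2,1/2}}+K^{-2}\|u(0)\|^4_{\HH^{1/2,1/2}} .$$
So every point of $\HH^{s,s}$ has a neighbourhood on which $e_{K_1}(0)\le\frac12$ for some large $K_1$. Consider smooth data in this neighbourhood. Put $C_1=4C_0+1$ and $T_0=1/(4C_1)$. We may assume $K_1\ge K_0$ and $h(K_1)\le T_0$.

Starting from $(t,K)=(0,K_1)$, we repeat the following step as long as $t<T_0$. It preserves the inequality $e_K(t)\le\frac12+2C_1t$, so that $e_K(t)\le1$ before each step.
\begin{itemize}
\item[(i)] If $a_K(t)>h(K)$, we replace $K$ by $2K$. By (\ref{tel}) this decreases $e_K(t)$ by more than $h(K)$.
\item[(ii)] If $a_K(t)\le h(K)$, we replace $t$ by $t+\vartheta$, where $\vartheta=T_0h(K)$. As long as the hypotheses of Proposition \ref{ac} hold, $a_K$ and $e_K$ change by at most $C_1(\vartheta+h(K)^2)\le2C_1\vartheta=h(K)/2$. By continuity and the local theory, the solution exists and satisfies these hypotheses on all of $[t,t+\vartheta]$.
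\end{itemize}
Since $e_K\ge0$, the sum of $h(K)$ over all steps of type (i) is at most $1$. By (\ref{tel}), $K$ stays below a bound $K_2$ which depends only on $K_1$. Each step of type (ii) therefore has length at least $T_0h(K_2)$, and we reach $T_0$ after finitely many steps.

The solutions are thus uniformly bounded in $\HH^{\frac12,\frac12}$ on $[0,T_0]$. By Proposition \ref{loc}(b) they are also bounded in $\HH^{s,s}$, with Lipschitz dependence on the data. By density the same holds for all data in the neighbourhood. The time $T_0$ does not depend on the data, so the argument can be repeated indefinitely, in both time directions. We return to the Lorenz gauge as in section 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ac}]
Write $h=h(K)$. We replace each of the fields $f=A_\alpha,\phi,N$ by $K^{-1}f(t_0+t/K,x/K)$. The new fields solve (S) on $[0,L]$, $L=\vartheta K$, with constants $\kappa/K$ and $N_*/K$, and with $\Pi$ the projection onto $|\xi|\le1/K$. From now on $\E_\lambda$ is the truncated energy of the new fields, with the term $K^{-2}\|(A',\phi',N')\|^2_{L^2}$ added. It equals $K^{-2}$ times the former $\E_{K\lambda}$. The hypotheses become
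\begin{equation}\label{hyp}
\sum_{\lambda\ge K}\frac K\lambda\E_\lambda(t)\lesssim1,\qquad\sum_{\lambda\ge K}\Big(\frac K\lambda\Big)^{\frac54}\E_\lambda(t)\lesssim h\qquad(0\le t\le L).
\end{equation}
Let $\beta_n=\beta(\cdot-n)$ be a smooth partition of unity in time, with $\beta$ supported in $(-1,1)$. We consider only those $n$ for which the support of $\beta_n$ meets $[0,L]$. Let $M\sim L+1$ be their number. Put $\theta=M/K$ and $I_n=[n-3,n+3]\cap[0,L]$. By Young's inequality, (\ref{acl}) follows from
\begin{equation}\label{goal}
\sum_{\lambda\ge K}\frac K\lambda|\E_\lambda(L)-\E_\lambda(0)|\lesssim\theta+\theta^{\frac34}h^{\frac12}+K^{-\frac12}.
\end{equation}

\smallskip
\noindent\emph{Step 1: Bounds at fixed time.} Let $\lambda\ge K$. By the gauge condition and the diamagnetic inequality, each of $f=A',A_0',N',|\phi'|$ satisfies
$$\|\nabla f\|_{L^2}+K^{-1}\|f\|_{L^2}\lesssim\E_\lambda^{\frac12}.$$
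Cauchy-Schwarz in frequency and Sobolev's inequality give
\begin{equation}\label{inf}
\|(A',A_0',N')\|_{L^\infty}\lesssim(\E_\lambda\log\lambda)^{\frac12},\qquad\|\phi'\|_{L^\infty+L^4}\lesssim(\E_\lambda\log K)^{\frac12}.
\end{equation}

For dyadic $\nu\ge\frac14$ let $\dot P_\nu=P_{\le\nu}-P_{\le\nu/2}$, with kernel $\Phi_\nu$, and take $\lambda=2\max(\nu,K)$. Then
$$\nabla\dot P_\nu\phi=\dot P_\nu D'\phi'+iA'\dot P_\nu\phi+i[\dot P_\nu,A']\phi' .$$
By (\ref{tel}), (\ref{hyp}) and (\ref{inf}) we have $\|A'\|_{L^\infty}\ll\nu$ for large $K$. So the second term on the right can be absorbed. The commutator is bounded pointwise by
$$\Big(\int_0^1\!\!\int|y\Phi_\nu(y)||\nabla A'(x-\sigma y)|^2dy\,d\sigma\Big)^{\frac12}\Big(\int|y\Phi_\nu(y)||\phi'(x-y)|^2dy\Big)^{\frac12}.$$
Since $\|y\Phi_\nu\|_{L^1}\sim\nu^{-1}$ and $\|y\Phi_\nu\|_{L^2}\sim1$, its $L^2$ norm is $O(\nu^{-1/2}\E_\lambda(\log K)^{1/2})$.

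Put $y_\nu=\|(\nu A_\nu,E_\nu,\nu\phi_\nu,\pi_\nu,\nu N_\nu,\partial_tN_\nu)\|_{L^2}$. We conclude that
\begin{equation}\label{coer}
\|u^\lo\|_{L^2+\mathcal B}\lesssim1,\qquad\sum_{2\le\nu\le K}y_\nu^2\lesssim h,\qquad y_\nu^2\lesssim\E_{2\nu}\quad(\nu\ge K).
\end{equation}
Together with the $L^2$ terms in $\E_K$ this proves the asserted bound $C(K)$.

\smallskip
\noindent\emph{Step 2: Bounds on $I_n$.} Let
$$\gamma_\lambda=\max\big(\lambda^{-\frac12},h^{\frac12},(\lambda/K)^{\frac12}\big),\qquad\text{so that}\quad\sum_{\lambda\le K}\gamma_\lambda^2\lesssim1 .$$
Then $m(\lambda)=\lambda^{1/2}/\gamma_\lambda$ is a weight with $C_m=2$, and $|u(t)|_m\lesssim1$ by (\ref{hyp}) and (\ref{coer}). Proposition \ref{loc}(a), applied on $O(1)$ overlapping subintervals, gives $\|u\|_m\lesssim1$ on $I_n$. Thus on $I_n$, for $\lambda\ge2$,
\begin{equation}\label{env}
\lambda\|\phi_{\pm,\lambda}\|_{X_\pm^{0,b}}+\|(\lambda A_\lambda,E_\lambda,\lambda\phi_\lambda,\pi_\lambda,\lambda N_\lambda)\|_{S_\lambda}\lesssim x_\lambda:=\gamma_\lambda c_\lambda,
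\end{equation}
where $c_\lambda=c_\lambda(n)$ satisfies $\sum_\lambda c_\lambda(n)^2\lesssim1$. Enlarging these numbers by convolution, we may assume that $c_1,c_K\gtrsim1$, that $c_\lambda\lesssim(\lambda/\nu+\nu/\lambda)^{1/100}c_\nu$, and that $c_\lambda(n+1)\sim c_\lambda(n)$. Then
$$\sum_{\nu\le K}x_\nu\lesssim1,\qquad1\lesssim\sum_{\nu\le\lambda}x_\nu\lesssim x_\lambda\quad(\lambda\ge K).$$
Define $p_\mu=p_\mu(n)=\gamma_\mu^2+x_\mu$. We have $\sum_{\mu\le K}p_\mu\lesssim1$, and $p_\mu\sim\mu/K$ for $\mu\ge K$.

Consider the piece of $(\rho^\circ,J^\circ)_\mu$ with input frequencies $\lambda_1,\lambda_2$. The number $q$ of Lemma \ref{null} for this piece is bounded by
\begin{equation}\label{qn}
q_n(\mu,\lambda_1,\lambda_2)=\begin{cases}\mu\lambda_1^{-1}x_{\lambda_1}^2&\text{if }\lambda_1,\lambda_2\ge\mu\quad(\text{then }\lambda_1\sim\lambda_2),\\ x_\mu x_\nu&\text{if }\nu=\min(\lambda_1,\lambda_2)<\mu .\end{cases}
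\end{equation}
In the second case $\max(\lambda_1,\lambda_2)\sim\mu$. Since $\gamma_\lambda^2/\lambda$ is nonincreasing, the sum of $q_n$ over all interacting pairs is $O(p_\mu)$. Hence $\PP J_\mu^\circ$, formed with extensions of $\phi_\pm$ from $I_n$, is a source of strength $p_\mu$. The bound in $L^\infty L^2$ also holds for the pieces of $\rho$ and $\bar\phi\nabla\phi$ with $\nu=1$. So (\ref{Aeq}) gives
\begin{equation}\label{A0}
\|\nabla A_{0,\mu}\|_{L^\infty L^2}\lesssim p_\mu/\mu .
\end{equation}
For $\mu=1$ this follows from Step 1.

The parts of $A,\phi,N$ of frequency $\le K/100$ are bounded in $L^\infty$. By (\ref{env}), the complementary parts are $O(K^{-1})$ in $L^2_{tx}$ and $O(K^{-1/2})$ in $L^4_{tx}\cap L^6_{tx}$. Therefore
\begin{equation}\label{cub}
\parbox{0.8\textwidth}{a product of at most three of these fields, with one factor of frequency $>K/100$, is $O(K^{-1})$ in $L^2(I_n\times\R^2)$.}
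\end{equation}
It follows that for $\mu\ge2$
\begin{equation}\label{H}
\Box A_\mu=\PP J^\circ_\mu+H_\mu,\qquad\|H_\mu\|_{L^2(I_n\times\R^2)}\lesssim p_\mu/\mu .
\end{equation}
Indeed, $K^{-1}\le p_\mu/\mu$. The terms of $P_\mu(A|\phi|^2)$ not covered by (\ref{cub}) have two bounded factors and one which is $O(x_\mu/\mu)$ in $L^2$. In the quadratic terms containing $\phi^\lo$, the identity $\PP(f\nabla g)=-\PP(g\nabla f)$ puts the derivative on $\phi^\lo$. The term with $\nabla^\perp A_0$ is covered by (\ref{A0}).

\smallskip
\noindent\emph{Step 3: The energy increment.} Write $P=P_{\le\lambda}$ and $\mathcal M_\lambda=\frac12\|(E',B')\|_{L^2}^2$. The difference $\mathcal M_\lambda-\mathcal M_K$ will be treated in Step 5. The truncated fields satisfy the equations up to the errors
\begin{align*}
\mathcal R_1&=D_0'\phi'-\pi'=i\big(P(A_0\phi)-A_0'\phi'\big),\\
\mathcal R_2&=D_0'\pi'-D'\cdot D'\phi'+U_{\bar\phi}(u')\\
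&=i\big(P(A_0\pi)-A_0'\pi'\big)-2i\big(P(A\cdot\nabla\phi)-A'\cdot\nabla\phi'\big)+P\mathcal C(u)-\mathcal C(u'),\\
\mathcal R_3&=\Box N'+U_N(u')=U_N(u')-PU_N(u).
\end{align*}
Using $[D_0',D']=-iE'$ and (\ref{amp}) we compute
\begin{align}
\frac d{dt}(\E_\lambda-\mathcal M_\lambda+\mathcal M_K)={}&\int P_{\le K}^2E\cdot J-2E'\cdot\operatorname{Im}(\bar\phi'D'\phi')\,dx+2\operatorname{Re}\langle\mathcal R_2,\pi'\rangle\notag\\
&+2\operatorname{Re}\langle D'\mathcal R_1,D'\phi'\rangle+2\operatorname{Re}\langle\mathcal R_1,U_{\bar\phi}(u')\rangle\label{id}\\
&+\langle\mathcal R_3,\partial_tN'\rangle+K^{-2}\frac d{dt}\|(A',\phi',N')\|_{L^2}^2 .\notag
\end{align}
Call a term $\mathcal T_\lambda$ \emph{negligible} if $\sum_{\lambda\ge K}\frac K\lambda\int_{I_n}|\mathcal T_\lambda|\,dt\lesssim K^{-1}$ for all $n$. Negligible terms contribute $O(\theta)$ to (\ref{goal}). By (\ref{hyp}) and Cauchy-Schwarz, $\E_\lambda^{1/2}\|f\|_{L^2_x}$ is negligible whenever $\|f\|_{L^2(I_n\times\R^2)}\lesssim x_\lambda/K$.

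This applies to $\mathcal R_3$ and to $P\mathcal C(u)-\mathcal C(u')$. Indeed, the terms in which all factors have frequency $\le K/100$ cancel, and the others obey (\ref{cub}). For the same reason the terms containing $A|\phi|^2$ and $A'|\phi'|^2$ in the first integral of (\ref{id}) are together negligible.

Next we claim that
\begin{equation}\label{R1}
\lambda\|\mathcal R_1\|_{L^2}+\|P(A_0\pi)-A_0'\pi'\|_{L^2}\lesssim x_\lambda/K .
\end{equation}
For $\mu\le\lambda/100$ the piece $A_{0,\mu}$ enters through a commutator with $P$, which acts only on frequencies $\sim\lambda$. If $\Phi$ is the kernel of $P$, then
\begin{equation}\label{comm}
[P,f]g(x)=-\int_0^1\!\!\int\Phi(y)\,y\cdot\nabla f(x-\sigma y)\,g(x-y)\,dy\,d\sigma,\qquad\|y\Phi\|_{L^1}\lesssim\lambda^{-1}.
\end{equation}
By (\ref{A0}) these pieces contribute $\lambda^{-1}x_\lambda\sum_{\mu\le\lambda}p_\mu\lesssim x_\lambda/K$. For $\mu\gtrsim\lambda$ we have $\|A_{0,\mu}\|_{L^\infty}+\mu\|A_{0,\mu}\|_{L^2}\lesssim K^{-1}$. If $\mu\sim\lambda$, we combine this with $\|P_{\lesssim\lambda}\pi\|_{L^2}+\|P_{\lesssim\lambda}\phi\|_{L^\infty}\lesssim x_\lambda$. If $\mu\gg\lambda$, the other factor has frequency $\sim\mu$, and Bernstein's inequality gives $\sum_{\mu\gg\lambda}\lambda x_\mu/(\mu K)\lesssim x_\lambda/K$. This proves (\ref{R1}).

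We have $\|A'\|_{L^\infty}\lesssim\lambda$ and $\|U_{\bar\phi}(u')\|_{L^2}\lesssim(1+\|(\phi',N')\|_{L^\infty})\E_\lambda^{1/2}\lesssim\lambda\E_\lambda^{1/2}$. So the second line of (\ref{id}) is negligible. So is the last term, which is $O(K^{-1}\E_\lambda+K^{-1}\E_\lambda^{1/2}\|\mathcal R_1\|_{L^2})$. Up to constants, two trilinear terms remain:
\begin{align*}
\mathrm I_\lambda&=\int P_{\le K}^2E\cdot\operatorname{Im}(\bar\phi\nabla\phi)-E'\cdot\operatorname{Im}(\bar\phi'\nabla\phi')\,dx,\\
\mathrm{II}_\lambda&=\langle P(A\cdot\nabla\phi)-A'\cdot\nabla\phi',\pi'\rangle .
\end{align*}
We decompose them dyadically. Let $\mu$ be the frequency of $E$ or $A$, and $\lambda_1,\lambda_2$ the frequencies of the other two factors. We then sum over $\lambda$ with coefficients of modulus $K/\lambda$. Put
$$\Psi_\mu=\partial_tA_\mu+i|\nabla|A_\mu\qquad(\mu\ge2).$$
The fields $\partial_tA_\mu$, $\partial_jA_\mu$ and $\mu A_\mu$ are superpositions, of bounded total mass, of translates of the divergence-free fields $\Psi_\mu$ and $\overline\Psi_\mu$.

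We claim that on $I_n$ the result is, up to negligible terms and complex conjugation, of the form
\begin{equation}\label{red}
\sum_{\mu\ge2}\int\Psi_\mu\cdot\overline{F_{\mu,n}}\,dx .
\end{equation}
Here $F_{\mu,n}$ is a superposition of terms $\PP J(v,w)$ localized to $|\xi|\sim\mu$, where $v,w$ are half-waves of frequencies $\lambda_1,\lambda_2$ with $\max(\lambda_1,\lambda_2)\gtrsim K$. For each pair $\lambda_1,\lambda_2$ the numbers $q$ of Lemma \ref{null} add up to at most a constant times
\begin{equation}\label{wt}
q_n(\mu,\lambda_1,\lambda_2)\ \text{ if }\mu\le4K,\qquad\frac{K\,q_n(\mu,\lambda_1,\lambda_2)}{\max(\lambda_1,\lambda_2)}\ \text{ if }\mu>4K .
\end{equation}
By (\ref{qn}), the sum of (\ref{wt}) over $\lambda_1,\lambda_2$ is $O(\tilde p_\mu)$, where
\begin{equation}\label{pp}
\tilde p_\mu=\begin{cases}\mu/K&(\mu\le K),\\ c_\mu^2&(\mu>K),\end{cases}\qquad\text{and we note that}\quad\sum_\mu\frac{p_\mu\tilde p_\mu}\mu\lesssim\frac1K .
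\end{equation}
In particular, $\beta_nF_{\mu,n}$ will be a source of strength $\tilde p_\mu$.

Consider $\mathrm I_\lambda$. The pieces with $\lambda_1,\lambda_2\le K/100$ cancel. The first term requires $\mu\le4K$. The second requires $\lambda\gtrsim\max(\lambda_1,\lambda_2)$, so that summation over $\lambda$ produces the factor in (\ref{wt}). The pieces with $\mu=1$ are bounded by $\|E^\lo\|_{L^\infty}\sum_{\lambda_1\gtrsim K}x_{\lambda_1}^2/\lambda_1\lesssim K^{-1}$. For $\mu\ge2$ write $E_\mu=\partial_tA_\mu-\nabla A_{0,\mu}$. The contribution of $\nabla A_{0,\mu}$ is negligible by (\ref{A0}) and (\ref{pp}). If $\partial_tA_\mu$ meets a factor $\phi^\lo$, we put the derivative on that factor and obtain $\sum_{\mu\gtrsim K}Kx_\mu^2/\mu^2\lesssim K^{-1}$. The remaining pieces have the form (\ref{red}).

Consider $\mathrm{II}_\lambda$. For divergence-free $V$ we have $\int V\cdot\nabla v\,\bar w=\frac i2\int V\cdot J(v,w)$. Also, $\pi_{\lambda_2}$ is a sum of two half-waves of norm $O(x_{\lambda_2})$.
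\begin{itemize}
\item For $\mu\le\lambda/100$ we have $\lambda_1\sim\lambda_2\sim\lambda$, and we use (\ref{comm}). If $\mu=1$, the commutator is $O(x_\lambda/\lambda)$ in $L^2$, so the term is negligible. If $\mu\ge2$, we obtain $\partial_jA_\mu$ paired with currents whose numbers $q$ add up to $O(q_n)$. The coefficient $K/\lambda$ gives (\ref{wt}).
\item For $\mu>\lambda/100$ we treat the two terms separately. Now $\lambda_2\lesssim\lambda$ and $\max(\lambda_1,\lambda_2)\sim\mu$. The pieces with $\lambda_1=1$ have $\mu\sim\lambda$ and are $O(x_\lambda^2/\lambda)$. Those with $\lambda_2=1$ are $O(x_\mu^2/\mu^2)$ after an integration by parts. Both kinds are negligible. In the other pieces $\mu A_\mu$ is paired with currents with $q\lesssim(\lambda_2/\mu)q_n$. Since $\sum_{\lambda\gtrsim\lambda_2}(K/\lambda)(\lambda_2/\mu)\lesssim K/\mu$, we get (\ref{wt}) again.
\end{itemize}
This proves the claim. It remains to bound the variation of $\mathcal M_\lambda-\mathcal M_K$ and the sum
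\begin{equation}\label{main}
\sum_{\mu\ge2}\sum_n\Big|\int_0^L\!\!\int\beta_n\Psi_\mu\cdot\overline{F_{\mu,n}}\,dx\,dt\Big| .
\end{equation}

\smallskip
\noindent\emph{Step 4: Dispersion over long intervals.} Fix $\mu\ge2$. Let $G_k$ be the sum of $\beta_k\PP J_\mu^\circ$, formed with extensions from $I_k$, and $1_{[0,L]}\beta_kH_\mu$. By (\ref{H}), $(\partial_t-i|\nabla|)\Psi_\mu=\sum_kG_k$ on $[0,L]$. Put $g_k=\int_\R e^{-it|\nabla|}G_k\,dt$. There is a function $f_*$ such that, on the part of $[0,L]$ in the support of $\beta_n$,
\begin{gather*}
\Psi_\mu=e^{it|\nabla|}f_n+\Psi^\sharp_n,\qquad f_n=f_*+\sum_{k\le n-2}g_k,\\
\Psi_n^\sharp=\sum_{|k-n|\le1}\int_{-\infty}^te^{i(t-t')|\nabla|}G_k(t')\,dt' .
\end{gather*}
By Lemma \ref{duh} and (\ref{H}) we have on $I_n$
\begin{equation}\label{sharp}
\begin{gathered}
\|\Psi_n^\sharp\|_{X_+^{0,b}}\lesssim p_\mu\mu^{b-1},\qquad\|\Psi^\sharp_n\|_{L^\infty L^2}\lesssim p_\mu\mu^{-\frac12-\delta},\\
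\|\Psi_\mu\|_{X_+^{0,b}}\lesssim x_\mu+p_\mu\mu^{b-1}.
\end{gathered}
\end{equation}
The same lemma gives $\|\beta_nF_{\mu,n}\|_{X_+^{0,-b}}\lesssim\tilde p_\mu\mu^{-b}$.

We first treat the $O(1)$ values of $n$ for which the support of $\beta_n$ is not contained in $[0,L]$. The map $\psi\mapsto1_{t<t_1}(\psi-\psi(t_1))$ is bounded on $H^b_{\rm loc}(\R,L^2)$, since $\frac12<b<1$. By duality, for $G$ supported in a time interval of length $O(1)$,
$$\|1_{t<t_1}G\|_{X_+^{0,-b}}\lesssim\|G\|_{X_+^{0,-b}}+\Big\|\int_{-\infty}^{t_1}e^{-it|\nabla|}G\,dt\Big\|_{L^2}.$$
By (\ref{duh1}) we thus also have $\|1_{[0,L]}\beta_nF_{\mu,n}\|_{X_+^{0,-b}}\lesssim\tilde p_\mu\mu^{-b}$. These values of $n$ contribute to (\ref{main}) at most a constant times
$$\sum_\mu\big(x_\mu\tilde p_\mu\mu^{-\frac12}+p_\mu\tilde p_\mu\mu^{-1}\big)\lesssim K^{-\frac12}.$$
For each other $n$, the terms $\Psi_n^\sharp$ contribute $O(\sum_\mu p_\mu\tilde p_\mu/\mu)=O(K^{-1})$, which gives $O(\theta)$ in total. We are left with $\sum_\mu\Sigma_\mu$, where
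$$\Sigma_\mu=\sum_n\Big|\iint\beta_ne^{it|\nabla|}f_n\cdot\overline{F_{\mu,n}}\,dx\,dt\Big| .$$

Let $\Gamma^2=\sum_{\nu\le\mu}\gamma_\nu^2\sim\max(1,\mu/K)$. Choose a Schwartz function $\zeta(t)$ with $\widehat\zeta$ supported in $[-1,1]$ and $\zeta\ge1$ on $[-1,1]$. For $f$ of frequency $|\xi|\sim\mu$ put
\begin{gather*}
\|f\|_Y^2=\|f\|^2_{Y_{\mu,\mu}}+\Gamma^{-2}\sum_{2\le\nu<\mu}\gamma_\nu^2\|f\|_{Y_{\mu,\nu}}^2,\\
z_n(f)=\|\zeta(t-n)e^{it|\nabla|}f\|_{L^2_tY}.
\end{gather*}
The norm $Y$ does not depend on $n$. By (\ref{str}) and the inequalities of H\"older and Minkowski,
\begin{equation}\label{l4}
\sum_nz_n(f)^4\lesssim\|f\|_{L^2}^4 .
\end{equation}
We apply (\ref{nf}) with $d=1$ and $V=\zeta(t-n)e^{it|\nabla|}f$, and put the smooth cutoff $\beta_n/\zeta(\cdot-n)$ on one of the half-waves. In the second case of (\ref{qn}) we sum over $\nu$ by means of $\sum_\nu x_\nu\|V\|_{L^2Y_{\mu,\nu}}\lesssim\Gamma\|V\|_{L^2Y}$. Since $x_\mu\Gamma\lesssim p_\mu$, we obtain
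\begin{align}
|\langle f,g_k\rangle|&\lesssim\mu^{-\frac34}p_\mu(k)\big(z_k(f)+\mu^{-\frac14}\|f\|_{L^2}\big),\label{gk}\\
\Big|\iint\beta_ne^{it|\nabla|}f\cdot\overline{F_{\mu,n}}\Big|&\lesssim\mu^{-\frac34}\min(\mu/K,1)\,z_n(f).\label{Fn}
\end{align}
The last term in (\ref{gk}) accounts for $H_\mu$.

Let $W$ be a set of $O(\mu)$ consecutive indices. By (\ref{l4}), (\ref{gk}) and duality,
$$\Big\|\sum_{k\in W}\alpha_kg_k\Big\|_{L^2}\lesssim\mu^{-\frac34}\|\alpha_kp_\mu(k)\|_{\ell^{4/3}(W)}$$
for all scalars $\alpha_k$. We combine this with (\ref{l4}) and apply the Christ-Kiselev lemma with the exponents $\frac43<4$. For every $n_0\in W$ this gives
\begin{equation}\label{long}
\sup_{n\in W}\|f_n-f_{n_0}\|_{L^2}+\|z_n(f_n-f_{n_0})\|_{\ell^4(W)}\lesssim(|W|/\mu)^{\frac34}[p_\mu]_W,
\end{equation}
where $[\,\cdot\,]_W$ denotes the quadratic mean over $W$. By (\ref{l4}), (\ref{Fn}) and H\"older's inequality, the part of $\Sigma_\mu$ with $n\in W$ is at most a constant times
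\begin{equation}\label{win}
\min(\mu/K,1)\,(|W|/\mu)^{\frac34}\Big(\|f_{n_0}\|_{L^2}+(|W|/\mu)^{\frac34}[p_\mu]_W\Big).
\end{equation}

\smallskip
\noindent\emph{Step 5: Summation.} Let first $\mu\le M$, so that $\mu\le K$. We divide the indices into $\sim M/\mu$ sets $W$ of length $\sim\mu$. By (\ref{env}) and (\ref{sharp}) we have $\|f_n\|_{L^2}\lesssim p_\mu(n)$. In each $W$ we choose $n_0$ so that $p_\mu(n_0)$ is minimal. Then (\ref{win}) gives
$$\Sigma_\mu\lesssim\frac\mu K\sum_W[p_\mu]_W\lesssim\theta\,[p_\mu],$$
where the last mean is taken over all indices. Therefore
$$\sum_{\mu\le M}\Sigma_\mu\lesssim\theta\sum_{\mu\le K}\big(\gamma_\mu^2+\gamma_\mu[c_\mu]\big)\lesssim\theta .$$

For $\mu>M$ we use a single set $W$ and $n_0=0$. Put
$$\Delta_\mu=\big((M/\mu)^{\frac34}+\mu^{-\frac12-\delta}\big)\max(1,\mu/K).$$
By (\ref{sharp}), (\ref{long}) and (\ref{win}) we have, for all $\mu\gtrsim M$,
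\begin{gather}
\|\Psi_\mu(L)-e^{iL|\nabla|}\Psi_\mu(0)\|_{L^2}\lesssim\Delta_\mu,\label{free}\\
\Sigma_\mu\lesssim\min(\mu/K,1)(M/\mu)^{\frac34}\big(\|\Psi_\mu(0)\|_{L^2}+\Delta_\mu\big).\notag
\end{gather}
If $M<\mu\le K$, then $\|\Psi_\mu(0)\|_{L^2}\lesssim h^{1/2}$ and $\Delta_\mu\lesssim(M/\mu)^{1/2}$. Hence
$$\sum_{M<\mu\le K}\Sigma_\mu\lesssim\sum_{M<\mu\le K}\Big(\theta^{\frac34}h^{\frac12}(\mu/K)^{\frac14}+\theta(M/\mu)^{\frac14}\Big)\lesssim\theta^{\frac34}h^{\frac12}+\theta .$$
If $\mu\ge K$, then (\ref{hyp}) and (\ref{coer}) give
$$\|\Psi_\mu(0)\|_{L^2}\lesssim\Lambda_\mu:=\min\big(h^{\frac12}(\mu/K)^{\frac58},(\mu/K)^{\frac12}\big).$$
Moreover $\frac K\mu\Delta_\mu=\theta^{3/4}(K/\mu)^{3/4}+\mu^{-\frac12-\delta}$. Hence
\begin{equation}\label{tail}
\sum_{\mu\ge K}\Sigma_\mu\lesssim\sum_{\mu\ge K}\frac K\mu\Delta_\mu(\Lambda_\mu+\Delta_\mu)\lesssim\theta^{\frac34}h^{\frac12}+\theta^{\frac32}+K^{-\frac12}.
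\end{equation}
Since $\theta\lesssim1$, the sum (\ref{main}) is bounded by the right hand side of (\ref{goal}).

Finally, $\mathcal M_\lambda-\mathcal M_K$ is the integral of $|\sum_\mu\widehat\Psi_\mu|^2+|\widehat{\nabla A_0}|^2$ against a bounded radial function supported in $K\le|\xi|\le2\lambda$. The first summand is invariant under $e^{it|\nabla|}$. By (\ref{free}) and (\ref{A0}),
$$\sum_{\lambda\ge K}\frac K\lambda\Big|\big[\mathcal M_\lambda-\mathcal M_K\big]_{t=0}^{t=L}\Big|\lesssim\sum_{\mu\ge K}\frac K\mu\big(\Delta_\mu(\Lambda_\mu+\Delta_\mu)+K^{-2}\big),$$
which is bounded as in (\ref{tail}). This proves (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{T3}}
As in Bejenaru and Tao \cite{BT}, we use well-posedness at the endpoint to isolate the quadratic term. Fix a real function $0\ne f\in C_0^\infty(\R^2)$ and a small $\alpha>0$. For $\lambda\to\infty$ take
$$\phi(0)=\alpha\lambda^{-\frac12}e^{i\lambda x_1}f,$$
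and let all other data vanish. The constraints hold, because $\rho(0)=0$. We have $\|\phi(0)\|_{H^{1/2}}\lesssim\alpha$, and $\|\phi(0)\|_{H^s}\to0$ for $s<\frac12$. Since $E$, $B$ and $\rho$ are gauge invariant, we may work in the gauge (\ref{G}).

By Proposition \ref{loc}(b), the smooth solutions exist on an interval $[0,t_*]$ which is independent of $\lambda$ and $\alpha$, and they satisfy $\|u\|+\|u^\lo\|_{L^\infty L^2}\lesssim\alpha$. Let $\varphi$ solve $(\Box+N_*^2)\varphi=0$ with the data of $\phi$. The equations for $(\phi,\pi)$ differ from those for $(\varphi,\partial_t\varphi)$ by terms which are at least quadratic. If $t_*$ is small enough, the estimates in the proof of Proposition \ref{loc} therefore give
$$\|(\phi-\varphi,\pi-\partial_t\varphi)(t_*)\|_{H^{1/2}\times H^{-1/2}}\lesssim\alpha^2,$$
uniformly in $\lambda$.

Put $f_\pm(x)=f(x_1\pm t_*,x_2)$. Up to errors which tend to $0$ in $H^{1/2}\times H^{-1/2}$ as $\lambda\to\infty$,
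\begin{align*}
\varphi(t_*)&=\tfrac\alpha2\lambda^{-\frac12}e^{i\lambda x_1}\big(e^{i\lambda t_*}f_++e^{-i\lambda t_*}f_-\big),\\
\partial_t\varphi(t_*)&=\tfrac{i\alpha}2\lambda^{\frac12}e^{i\lambda x_1}\big(e^{i\lambda t_*}f_+-e^{-i\lambda t_*}f_-\big).
\end{align*}
The test function $\psi=f_+^2-f_-^2$ is not zero, because $f$ has compact support. By (\ref{gauss}),
$$\int(\dv E+\kappa B)(t_*)\,\psi\,dx=\int\rho(t_*)\,\psi\,dx=\frac{\alpha^2}2\|\psi\|_{L^2}^2+O(\alpha^3)+o(1).$$
For small fixed $\alpha$ this stays away from $0$ as $\lambda\to\infty$. Hence $(E,B)(t_*)$ does not tend to $0$ in the sense of distributions. \qed

\end{document}
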